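\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sharp concentration results for Markov processes on arbitrary directed hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

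\begin{abstract}
We consider interacting particle systems on finite weighted directed hypergraphs, with independent initial states and no assumption on degrees, symmetry or spectrum. We prove that empirical averages have Gaussian tails on a scale given by an explicit functional of the network. This functional is also the largest possible standard deviation, up to a constant factor and an arbitrarily small dilation of time. The constant depends only on the dilation.

It follows that empirical averages concentrate for all processes if and only if no single vertex can infect a positive expected fraction of the observed population in bounded time. This settles a conjecture of Keliger and R\'ath. Their proposed criterion is false for directed graphs, but it is true for undirected hypergraphs and for bounded incoming rates.

The same method halves the exponential growth rate in their error bound for the N-Intertwined Mean Field Approximation (NIMFA) on graphs. On $d$-regular graphs with unit incoming rate, NIMFA is accurate until time $(1-o(1))\log d$, which is optimal.
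\end{abstract}

\section{Introduction}

Epidemics, opinions and spin systems on a network are usually observed through averages, such as the proportion of infected individuals in some subpopulation $\cM$. A deterministic model can predict such an average only if its random fluctuations are small. We ask how large these fluctuations can be when only the network is known.

Keliger and R\'ath \cite{KR} approach this question through the \emph{information set} of a vertex: the random set of vertices whose initial states could have affected its present state. They bound the variance of an average by the probability that the information sets of two random vertices of $\cM$ intersect. For pair interactions with rate matrix $R$, this gives the bound $e^{2\|R\|_2t}/|\cM|$. If $R$ is symmetric, they show that all processes concentrate exactly when the intersection probability vanishes. They conjecture that this remains true for directed networks and higher order interactions.

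We make three contributions.

First, we determine the size of the worst fluctuations on an arbitrary network. The relevant quantity is
\[
\Gamma(t)=\max_{\nu}\frac1{|\cM|}\sum_{i\in\cM}\E\sqrt{\nu(\cH_i(t))},
\]
where $\cH_i(t)$ is the information set of $i$ and $\nu$ runs over the probability measures on the vertex set. For any $T>t$, every empirical average at time $t$ has Gaussian tails on the scale $\frac{T}{T-t}\Gamma(T)$. Conversely, some empirical average has standard deviation at least $\Gamma(t)/4$.

Second, we characterize concentration on all directed hypergraphs of bounded order, and we decide the conjecture. Intersections turn out to be the wrong criterion. Two information sets may intersect with probability close to one and still carry almost no common information. What matters is whether one \emph{fixed} vertex is likely to belong to them.

Third, we sharpen the dependence on time of the uniform error bound for NIMFA in \cite{KR}. On $d$-regular graphs the bound of order $te^{2t}/d$ becomes one of order $t(1+t)^2e^{t}/d$, and the new exponent cannot be lowered.

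Section \ref{s:related} reviews earlier work and the sources of our methods. Section \ref{s:setup} fixes the notation, Section \ref{s:results} states the results, and Section \ref{s:applications} applies them to two examples. Section \ref{s:graphical} describes a finite version of the graphical construction, on which the proofs in Section \ref{s:proofs} are based.

\section{Related works}\label{s:related}

Laws of large numbers on the complete graph go back to Kurtz \cite{Kurtz}. Error bounds for mean field approximations on heterogeneous networks were obtained in \cite{AG,KH,SK}. The closest work to ours is \cite{KR}. We strengthen its Theorem 4.4 (variance bounds), Theorem 4.11 (characterization of concentration) and Theorem 4.14 (uniform error of NIMFA), and we answer its Conjecture 4.12. The estimates of \cite{KR} have since been applied to random graphs by Dionigi and Keliger \cite{DK}. Coupling methods give concentration inequalities for particle systems in terms of norms of influence matrices \cite{CCR,RV}. Our main theorem needs no bound on such a norm.

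Averages of functions that read \emph{prescribed} sets of independent variables are well understood. If each variable is read by a small fraction of the functions, then the average is concentrated. See the read-$k$ inequality of Gavinsky, Lovett, Saks and Srinivasan \cite{GLSS}, and the related $L^2$ bound of Galicza and Pete \cite{GP}. Information sets, however, are found adaptively, and for general adaptive algorithms the corresponding statement is false. A small probability of reading each variable implies noise sensitivity \cite{SS}, but it does not imply small variance \cite{BSW}. We show that the adaptivity of information sets can be paid for by slightly increasing the rates.

Our proof uses three further ideas from the literature. Lacker, Yeung and Zhou \cite{LYZ} bound the relative entropies of all marginals of a system of diffusions by comparing them with a set-valued percolation process. We also use a recursion indexed by sets, but for divergences of adaptively explored histories. To pass from $\sqrt{\E\,\nu(\cH_i)}$ to $\E\sqrt{\nu(\cH_i)}$, we use a version of the ghost field of percolation theory \cite{AB}. That step is modeled on Vanneuville's comparison between avoiding the ghost field and lowering the percolation parameter \cite{Van}. Finally, Gaussian tails follow from an entropy inequality by the standard argument of \cite{BG}.

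\section{Setup}\label{s:setup}

Section \ref{s:rates} defines the processes, Section \ref{s:info} defines information sets and three functionals of them, and Section \ref{s:nimfa} recalls NIMFA. The model is that of \cite{KR}, except that we index interactions by sets instead of ordered tuples.

\subsection{Transition rates}\label{s:rates}

Let $V$ be a set of $N<\infty$ vertices. A \emph{network} is a family of numbers $\bar r_{Bi}\ge0$, not all zero, indexed by a \emph{target} $i\in V$ and a non-empty \emph{base} $B\subseteq V\setminus\{i\}$. It has \emph{order at most} $M$ if $\bar r_{Bi}=0$ whenever $|B|>M$. It is \emph{undirected} if $\bar r_{Bi}$ depends only on $B\cup\{i\}$. We write
\[
\tilde r_{ji}:=\sum_{B\ni j}\bar r_{Bi},\qquad R:=(\tilde r_{ji})_{j,i\in V},\qquad
\tilde r_{max}:=\max_{j,i}\tilde r_{ji},\qquad \Lambda:=\max_i\sum_j\tilde r_{ji}.
\]
For $M=1$, the matrix $R$ is the rate matrix of \cite{KR} and $\Lambda$ is their $\delta_{max}$. The operator norm on $\ell^p(V)$ is denoted by $\|\cdot\|_p$.

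A \emph{process} is a Markov chain $\sigma(t)=(\sigma_i(t))_{i\in V}$ on $\cS^V$, where $\cS$ is finite and the initial states $\sigma_i(0)$ are independent. For every $i$ and every $B\subseteq V\setminus\{i\}$, if $B$ is in state $\tilde s\in\cS^B$ and $i$ is in state $s'$, then $B$ moves $i$ to the state $s\ne s'$ at rate $r_{Bi}(\tilde s,s',s)$. The case $B=\emptyset$ describes self-interactions, whose rates are never restricted. We call the process \emph{admissible} if
\begin{equation}\label{eq:admissible}
\max_{\tilde s,s'}\sum_{s\ne s'}r_{Bi}(\tilde s,s',s)\le\bar r_{Bi}\qquad\text{for all $i$ and all $B\neq\emptyset$}.
\end{equation}
This class contains the processes that \cite{KR} associates with the network, namely those with
\begin{equation}\label{eq:KR}
\sum_{\tilde s,s'}\sum_{s\ne s'}r_{Bi}(\tilde s,s',s)=\bar r_{Bi}\qquad\text{for all $i$ and all $B\neq\emptyset$}.
\end{equation}

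Fix $\emptyset\ne\cM\subseteq V$. An \emph{empirical average} is a random variable
\[
F(t)=\frac1{|\cM|}\sum_{i\in\cM}f_i(\sigma_i(t)),\qquad f_i:\cS\to[0,1].
\]
We write $\xi_{i,s}(t)$ for the indicator of $\{\sigma_i(t)=s\}$. The basic example of an empirical average is $\bar\xi^{\cM}_s(t)=|\cM|^{-1}\sum_{i\in\cM}\xi_{i,s}(t)$. Standard deviation is denoted by $\sd$.

In the \emph{additive SI process} the states are $S$ and $I$. A susceptible vertex $i$ is infected at rate $\bar r_{Bi}$ by each base $B$ that contains at least one infected vertex. This process is admissible. For $M=1$ it is the usual SI process and it satisfies \eqref{eq:KR}.

\subsection{Information sets}\label{s:info}

\begin{definition}[Information set, \cite{KR}]
For $A\subseteq V$, let $\cH_A(t)$ be the Markov chain on the subsets of $V$ that starts from $A$ and jumps from $H$ to $H\cup B$ at rate $\bar r_{Bk}$, for each $k\in H$ and each $B$. We write $\cH_i=\cH_{\{i\}}$.
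\end{definition}

For a fixed $t$ these sets have the following graphical realization. Draw arrows from $B$ to $k$ at the points of independent Poisson processes with rates $\bar r_{Bk}$. Then $\cH_i(t)$ is the set of vertices at time $0$ from which $i$ can be reached by time $t$, following arrows in chronological order.

Let $\iota$ be uniform on $\cM$ and independent of everything else, and let $\cH'_{\iota'}(t)$ be an independent copy of $\cH_\iota(t)$. Define
\begin{align*}
\Gamma(t)&:=\max_\nu\E\sqrt{\nu(\cH_\iota(t))},\\
\rho(t)&:=\max_{k\in V}\pr(k\in\cH_\iota(t)),\\
\theta(t)&:=\pr(\cH_\iota(t)\cap\cH'_{\iota'}(t)\ne\emptyset),
\end{align*}
where $\nu$ runs over the probability measures on $V$. All three functions are positive and non-decreasing.

By the graphical realization, $\rho(t)$ is the largest expected fraction of $\cM$ that the additive SI process infects by time $t$ from a single vertex. The quantity $\theta(t)$ is the intersection probability used in \cite{KR}. There the two sets are built from the same arrows, but this gives the same intersection probability as independent copies \cite[Lemma 7.1]{KR}.

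\subsection{The N-intertwined Mean Field Approximation}\label{s:nimfa}

Let $y_{i,s}(t)=\E\,\xi_{i,s}(t)$ and $y_i=(y_{i,s})_{s\in\cS}$, and let $e_s$ be the unit vectors of $\mathbb R^{\cS}$. The forward equation gives
\begin{equation}\label{eq:y}
\frac{\dd}{\dd t}y_i=\sum_{B}\sum_{\tilde s,\;s'\ne s}r_{Bi}(\tilde s,s',s)\,\E\Big(\xi_{i,s'}\prod_{j\in B}\xi_{j,\tilde s_j}\Big)(e_s-e_{s'}).
\end{equation}
NIMFA is the solution of
\begin{equation}\label{eq:z}
\frac{\dd}{\dd t}z_i=\sum_{B}\sum_{\tilde s,\;s'\ne s}r_{Bi}(\tilde s,s',s)\,z_{i,s'}\prod_{j\in B}z_{j,\tilde s_j}\,(e_s-e_{s'}),\qquad z_i(0)=y_i(0).
\end{equation}
It exists for all $t\ge0$, and each $z_i(t)$ is a probability vector \cite[Section 3.3]{KR}.

\section{Results}\label{s:results}

Section \ref{s:conc} contains the main bound and its converse. Section \ref{s:char} characterizes concentration, and Section \ref{s:mf} treats NIMFA.

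\subsection{Concentration results}\label{s:conc}

The results of this subsection hold for every network and every $\cM$. The constants do not depend on the order of the interactions or on the number of states.

\begin{theorem}[Gaussian concentration bound]\label{t:main}
Let $0<t<T$ and put
\[
b:=21\,\frac{T}{T-t}\,\Gamma(T).
\]
Every empirical average of every admissible process satisfies
\begin{equation}\label{eq:mgf}
\E\, e^{\beta(F(t)-\E F(t))}\le e^{\beta^2b^2/4}\qquad\text{for all }\beta\in\mathbb R.
\end{equation}
In particular $\Var F(t)\le b^2/2$, and $\pr(|F(t)-\E F(t)|\ge x)\le2e^{-x^2/b^2}$ for all $x\geq 0$.
\end{theorem}

\begin{theorem}[Sharpness]\label{t:lower}
Let $t>0$.
\begin{enumerate}
\item[(I)] Some empirical average of some admissible process has $\sd F(t)\ge\Gamma(t)/4$.
\item[(II)] For suitable independent initial states, the additive SI process has
\[
\sd\bar\xi^{\cM}_I(t)\ge\max\left\{\frac{\rho(t)}2,\ \frac{\Gamma(t)}{2\log(16/\Gamma(t))}\right\}.
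\]
\end{enumerate}
\end{theorem}

Let $\Sigma(t)$ be the supremum of $\sd F(t)$ over all admissible processes and all empirical averages. The two theorems give
\begin{equation}\label{eq:twosided}
\frac14\,\Gamma(t)\le\Sigma(t)\le15\Big(1+\frac1\varepsilon\Big)\Gamma\big((1+\varepsilon)t\big)\qquad\text{for all }t,\varepsilon>0.
\end{equation}

\begin{remark}[Scope of the sharpness]
We do not know whether $\Sigma(t)\le C\,\Gamma(t)$ holds with a universal constant $C$, that is, with no dilation of time. Also, the process in (I) has many states and need not satisfy \eqref{eq:KR}. Part (II) shows that two states suffice up to a logarithmic factor.
\end{remark}

The next statement compares $\Gamma$ with more familiar quantities.

\begin{proposition}[Bounds on $\Gamma$]\label{p:Gamma}
For all $t\ge0$ and all $p\in[1,2]$,
\[
\rho(t)^2\le\Gamma(t)^2\le\min\left\{\rho(t),\ \theta(t),\ \frac{e^{p\|R^\intercal\|_p\,t}}{|\cM|}\right\}.
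\]
\end{proposition}

\begin{corollary}[Explicit tail bound]\label{c:explicit}
Let $p\in[1,2]$ and $\gamma:=p\|R^\intercal\|_p$. Every empirical average of every admissible process satisfies
\[
\pr(|F(t)-\E F(t)|\ge x)\le2\exp\left(-\frac{|\cM|\,x^2}{1200\,(1+\gamma t)^2e^{\gamma t}}\right)\qquad\text{for all } t,x>0.
\]
\end{corollary}

For $p=2$ the scale is that of the variance bound of \cite{KR}, up to a polynomial factor in $\gamma t$. The corollary turns that bound into a Gaussian tail bound and extends it to hypergraphs. For $p=1$ we get $\gamma=\max_j\sum_i\tilde r_{ji}$. Thus only the \emph{outgoing} influence has to be bounded, and the factor $2$ in the exponent disappears.

The statements of this subsection are proved in Section \ref{s:proof_conc}.

\subsection{Characterization of concentration}\label{s:char}

Fix $M$. Consider a sequence of networks of order at most $M$, with sets $\emptyset\neq\cM(n)\subseteq V(n)$, and let $\rho_n,\theta_n,\Lambda_n$ be the corresponding quantities.

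\begin{theorem}[Characterization of concentration]\label{t:char}
The following are equivalent.
\begin{enumerate}
\item[(a)] For every sequence of processes on a fixed state space that satisfy \eqref{eq:KR}, we have $\Var\bar\xi_s^{\cM(n)}(t)\to0$ for all $s$ and all $t\ge0$.
\item[(b)] For every sequence of admissible processes and empirical averages, with state spaces that may depend on $n$, we have $\Var F_n(t)\to0$ for all $t\ge0$.
\item[(c)] $\rho_n(t)\to0$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

Conjecture 4.12 of \cite{KR} asserts that (a) is equivalent to
\begin{equation}\label{eq:conj}
\theta_n(t)\to0\quad\text{for all }t\ge0.
\end{equation}
The equivalence is proved there for undirected networks with $M=1$.

\begin{theorem}[The conjecture of Keliger and R\'ath]\label{t:conj}
\leavevmode
\begin{enumerate}
\item[(I)] The conjecture is false. There is a sequence of directed graphs ($M=1$) with $\cM(n)=V(n)$ for which (a) holds, although $\theta_n(t)\to1$ for every $t>0$.
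\item[(II)] Undirected networks of order at most $M$ satisfy $\theta(t)\le\rho(2Mt)$. Hence the conjecture is true for undirected hypergraphs.
\item[(III)] Every network satisfies $\theta(t)\le e^{\Lambda t}\rho(t)$. Hence the conjecture is true if $\sup_n\Lambda_n<\infty$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section \ref{s:proof_char}.

\subsection{Mean field approximation - $\ell^\infty$ error}\label{s:mf}

Correlations between individual vertices can also be much smaller than the probability that their information sets intersect. Put
\[
q(t):=\max_{k\ne l}\pr(k\in\cH_l(t)).
\]

\begin{theorem}[Propagation of chaos]\label{t:cov}
Let $0<t<T$, $i\in V$ and $\emptyset\ne B\subseteq V\setminus\{i\}$. For every admissible process and all functions $f:\cS\to[0,1]$ and $g:\cS^B\to[0,1]$,
\[
\big|\cov\big(f(\sigma_i(t)),\,g(\sigma_B(t))\big)\big|\le132\,|B|\Big(\frac T{T-t}\Big)^2q(T).
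\]
\end{theorem}

\begin{theorem}[NIMFA $\ell^\infty$ upper bound]\label{t:nimfa}
On a network of order at most $M$, every process satisfying \eqref{eq:KR} obeys
\[
\max_{i\in V,\,s\in\cS}|y_{i,s}(t)-z_{i,s}(t)|\le180\,(M+1)\,t\,(1+\Lambda t)^2e^{\Lambda t}\,\tilde r_{max}.
\]
\end{theorem}

For comparison, the bound of \cite[Theorem 4.14]{KR} for $M=1$ is $2te^{2\Lambda t}\tilde r_{max}$. It has the better constant when $\Lambda t$ is small, but twice the growth rate. Theorems \ref{t:cov} and \ref{t:nimfa} are proved in Section \ref{s:proof_mf}.

\section{Applications}\label{s:applications}

The first example shows that the growth rates in Corollary \ref{c:explicit} (for $p=1$) and in Theorem \ref{t:nimfa} are optimal for graphs. The second concerns a higher order interaction.

\subsection{The time horizon on regular graphs}

Take a $d$-regular graph with rate $1/d$ in both directions along each edge, let $\cM=V$, and consider a process satisfying \eqref{eq:KR}. Then $\Lambda=\|R^\intercal\|_1=\|R\|_2=1$ and $\tilde r_{max}=1/d$. Our results give the following.
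\begin{itemize}
\item As $N\to\infty$, empirical averages concentrate if $t\le\log N-3\log\log N$.
\item As $d\to\infty$, the uniform error of NIMFA vanishes if $t\le\log d-4\log\log d$.
\end{itemize}
The bounds $e^{2t}/N$ and $2te^{2t}/d$ of \cite{KR} become trivial by the times $\frac12\log N$ and $\frac12\log d$.

Both conclusions fail for the SI process on the complete graph ($N=d+1\geq2$) at time $t_0=\log N+5$. Starting from one infected vertex, the time needed to infect $\lceil N/2\rceil$ vertices is a sum of independent exponential variables with means $\frac{N-1}{k(N-k)}$, for $1\le k<N/2$. Its mean is at most $1+\log N$, and its variance is at most $\sum_k4/k^2<7$. Chebyshev's inequality gives $\rho(t_0)\ge1/4$. By Theorem \ref{t:lower}, the standard deviation at time $t_0$ can therefore be at least $1/8$.

Next, infect each vertex initially with probability $1/N$. Then we have $y_{i,I}(t_0)\le1-(1-1/N)^N\le3/4$, whereas $z_{i,I}(t_0)=e^{t_0}/(N-1+e^{t_0})\ge7/8$.

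\subsection{Dynamics of networks}

In the modified triangle removal process of \cite[Section 5.2]{KR}, the elements of $V$ are the $\binom n2$ possible edges of a graph. Each triangle that is present deletes each of its edges at rate $1/(n-2)$. Here $M=2$, and Theorems 4.4 and 4.10 of \cite{KR} bound the variance of the edge density by $O(1/n)$.

Each edge influences $2(n-2)$ other edges, so $\|R^\intercal\|_1=2$. By Corollary \ref{c:explicit}, the edge density deviates from its mean by at least $x$ with probability at most $2e^{-c(t)n^2x^2}$, where $c(t)>0$. In particular its variance is $O(1/n^2)$.

\section{Graphical construction}\label{s:graphical}

We work with finitely many independent finite-valued random variables. Section \ref{s:finite} describes the backward exploration in this setting, and Section \ref{s:discretization} connects it with continuous time.

\subsection{Backward exploration of a finite system}\label{s:finite}

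A \emph{finite system} consists of steps $a=1,\dots,n$. Step $a$ has a target $k_a\in V$, a possibly empty base $B_a\subseteq V$, and a random variable $\omega_a$ with finitely many values. Targets and bases are deterministic, and the $\omega_a$ are independent. Some of the values of $\omega_a$ are declared \emph{active}, and we put $p_a:=\pr(\omega_a\text{ is active})$.

\begin{definition}[Exploration]
The exploration from $A\subseteq V$ at step $a$ starts with the current set $H=A$ and visits the steps $a'=a,a-1,\dots,1$ in this order. If $k_{a'}\notin H$, it does nothing. If $k_{a'}\in H$, it \emph{reads} $\omega_{a'}$, and if this value is active, it replaces $H$ by $H\cup B_{a'}$.

The \emph{record} of the exploration is the list of the pairs $(a',\omega_{a'})$ that were read. We denote by $\cF_a^A$ the $\sigma$-algebra generated by the record. For $a=0$ it is trivial.
\end{definition}

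\begin{claim}[Properties of explorations]\label{c:explore}
\leavevmode
\begin{enumerate}
\item[(I)] At every stage, the current set of the exploration from $A\cup A'$ is the union of the current sets of the explorations from $A$ and from $A'$. The same holds for the sets of steps read. All these sets can only grow if more steps are made active.
\item[(II)] The atom of $\cF_a^A$ that contains a configuration $\omega$ consists of the configurations that agree with $\omega$ on the steps read under $\omega$.
\item[(III)] If $A\subseteq A'$, then $\cF_a^A\subseteq\cF_a^{A'}$. Moreover $\cF_{a-1}^A\subseteq\cF_a^A$, with equality if $k_a\notin A$.
\end{enumerate}
\end{claim}

\begin{proof}
Parts (I) and (II) follow by induction on the number of visited steps. Together they give the first inclusion in (III). If $k_a\notin A$, then step $a$ is skipped. If $k_a\in A$, then the record consists of $(a,\omega_a)$ followed by the record from $A$ or from $A\cup B_a$ at step $a-1$. In both cases it determines the record from $A$ at step $a-1$.
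\end{proof}

\begin{definition}[Accelerated exploration]
Let $K>1$ satisfy $Kp_a\le1$ for all $a$, and put $\kappa:=K/(K-1)$. The accelerated exploration follows the same rules, but the steps are active independently with probabilities $Kp_a$. We denote by $\widehat H_A$ its final set when it starts from $A$ at step $n$.
\end{definition}

\subsection{Discretization of an admissible process}\label{s:discretization}

Fix an admissible process and $0<t<T$. Put $K=T/t$, so that $\kappa=T/(T-t)$. Choose numbers $\bar r_{\emptyset i}$ so large that \eqref{eq:admissible} also holds for $B=\emptyset$. By \eqref{eq:admissible}, for each pair $(B,i)$ with $\bar r_{Bi}>0$ there is a random map $g_{Bi}:\cS^B\times\cS\to\cS$ such that
\[
\pr\big(g_{Bi}(\tilde s,s')=s\big)=r_{Bi}(\tilde s,s',s)/\bar r_{Bi}\qquad\text{for all }\tilde s\text{ and all }s\ne s'.
\]

For a large integer $J$ we define a finite system. Its first $N$ steps carry the initial states: the step of vertex $k$ has target $k$, empty base, value $\sigma_k(0)$ and no active values. They are followed by $J$ sweeps. Each sweep contains, in a fixed order, one step with base $B$ and target $i$ for each pair $(B,i)$ with $\bar r_{Bi}>0$. This step is active with probability $\bar r_{Bi}t/J$. In that case its value is an independent copy of $g_{Bi}$, and it replaces $\sigma_i$ by $g_{Bi}(\sigma_B,\sigma_i)$. Otherwise it takes a single inactive value and changes nothing. Let $\sigma^J$ be the configuration after the last step. We take $J$ so large that $Kp_a\le1$ for all $a$.

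\begin{claim}[Discretization]\label{c:discrete}
For every $A\subseteq V$, the states $(\sigma^J_i)_{i\in A}$ are $\cF_n^A$-measurable. As $J\to\infty$, the law of $\sigma^J$ converges to that of $\sigma(t)$, and the law of $\widehat H_A$ converges to that of $\cH_A(T)$.
\end{claim}

\begin{proof}
By backward induction through the sweeps, the final states in $A$ are determined by the values read so far and by the states of the current set just before the step last visited. At the end, the exploration reads the initial states of its current set. This proves measurability.

Write the generator of $\sigma$ as $\mathcal A=\sum_{B,i}\mathcal A_{Bi}$, where $\mathcal A_{Bi}$ contains the transitions with base $B$ and target $i$. One sweep has transition matrix
\[
\prod_{B,i}\Big(I+\frac tJ\mathcal A_{Bi}\Big)=I+\frac tJ\mathcal A+O(J^{-2}),
\]
and its $J$-th power converges to $e^{t\mathcal A}$. The same computation applies to the current set of the accelerated exploration, with the generator of $\cH_A$ in place of $\mathcal A$ and $Kt=T$ in place of $t$.
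\end{proof}

\section{Proofs}\label{s:proofs}

Section \ref{s:key} proves the inequality behind all our concentration and mean field bounds. Sections \ref{s:proof_conc}, \ref{s:proof_char} and \ref{s:proof_mf} then prove the results of Sections \ref{s:conc}, \ref{s:char} and \ref{s:mf}.

\subsection{A change of measure inequality for explorations}\label{s:key}

Fix a finite system, and $K$ and $\kappa$ as in Section \ref{s:finite}. Let $L>0$ be a function of $(\omega_1,\dots,\omega_n)$ with $\E L=1$. Define
\[
L_a:=\E(L\mid\omega_1,\dots,\omega_a),\qquad h_a:=\E\big(\sqrt{L_a}-\sqrt{L_{a-1}}\big)^2,\qquad h(U):=\sum_{a:\,k_a\in U}h_a .
\]
The measure $h$ on $V$ distributes the cost of the density $L$ among the vertices. Its total mass satisfies
\begin{equation}\label{eq:entropy}
h(V)\le\E(L\log L).
\end{equation}
Indeed, $\log u\le u-1$ with $u=\sqrt{y/z}$ gives $(\sqrt z-\sqrt y)^2\le z\log(z/y)-z+y$. Hence $h_a\le\E(L_a\log L_a)-\E(L_{a-1}\log L_{a-1})$, and the sum telescopes.

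\begin{proposition}[Change of measure]\label{p:key}
If $f$ is $\cF_n^A$-measurable and takes values in $[0,1]$, then
\[
|\E(Lf)-\E f|\le21\,\kappa\;\E\sqrt{h(\widehat H_A)}.
\]
\end{proposition}

The important point is that $h$ does not depend on $A$. To prove the proposition, we measure how much an exploration sees of $L$ by
\[
\phi_a(A):=\E\,\Phi\big(\E(L\mid\cF_a^A)\big),\qquad
\Phi(x):=\frac{(\sqrt{1+x}-\sqrt2)^2}{\sqrt2}=\frac{x+3}{\sqrt2}-2\sqrt{1+x}.
\]
Note that $\phi_0(A)=0$, and that $\phi_a(A)=\phi_{a-1}(A)$ if $k_a\notin A$.

\begin{lemma}[One step]\label{l:step}
If $k_a\in A$, then
\[
\phi_a(A)\le(1-\sqrt Kp_a)\,\phi_{a-1}(A)+\sqrt Kp_a\,\phi_{a-1}(A\cup B_a)+2\kappa h_a.
\]
\end{lemma}

\begin{proof}
For $x,z\ge0$ put
\[
D(z,x):=\Phi(z)-\Phi(x)-\Phi'(x)(z-x)=\frac{(\sqrt{1+z}-\sqrt{1+x})^2}{\sqrt{1+x}}.
\]
We use $(u+v)^2\le\alpha u^2+\frac\alpha{\alpha-1}v^2$ with $\alpha=\sqrt K$, for which $\frac{\alpha}{\alpha-1}=\frac{K+\sqrt K}{K-1}\le2\kappa$. Since $\sqrt{1+x}\ge1$ and $|\sqrt{1+z}-\sqrt{1+y}|\le|\sqrt z-\sqrt y|$, we get
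\begin{equation}\label{eq:triangle}
D(z,x)\le\sqrt K\,D(y,x)+2\kappa(\sqrt z-\sqrt y)^2\qquad\text{for all }x,y,z\ge0.
\end{equation}
We apply this to
\[
X:=\E(L_{a-1}\mid\cF_{a-1}^A),\qquad Y:=\E(L_{a-1}\mid\cF_a^A),\qquad Z:=\E(L_a\mid\cF_a^A).
\]
By the tower property, $\E\Phi(X)=\phi_{a-1}(A)$ and $\E\Phi(Z)=\phi_a(A)$. Since $\cF^A_{a-1}\subseteq\cF_a^A$, both $Y$ and $Z$ have conditional expectation $X$ given $\cF_{a-1}^A$. The linear terms of $D$ therefore have mean zero, and
\[
\E D(Z,X)=\phi_a(A)-\phi_{a-1}(A),\qquad\E D(Y,X)=\E\Phi(Y)-\phi_{a-1}(A).
\]
The variable $\omega_a$ is independent of $(\omega_1,\dots,\omega_{a-1})$. Hence $Y=X$ when $\omega_a$ is inactive, and $Y=\E(L_{a-1}\mid\cF_{a-1}^{A\cup B_a})$ when it is active. Thus
\[
\E D(Y,X)=p_a\big(\phi_{a-1}(A\cup B_a)-\phi_{a-1}(A)\big).
\]
Finally, the conditional Cauchy--Schwarz inequality gives
\[
\E(\sqrt Z-\sqrt Y)^2=2-2\,\E\sqrt{ZY}\le2-2\,\E\sqrt{L_aL_{a-1}}=h_a.
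\]
Taking expectations in \eqref{eq:triangle} proves the lemma.
\end{proof}

Iterating Lemma \ref{l:step} would bound $\phi_n(A)$ by $2\kappa\,\E h(\widehat H_A)$. To place the square root inside the expectation, we must remove the contribution of rare explorations that collect a large cost. We do this separately on each scale.

Fix $\lambda>0$. Let $W_a^A$ be the sum of $h_{a'}$ over the steps $a'$ read by the accelerated exploration from $A$ at step $a$. Put
\[
v_a(A):=\E\, e^{-W_a^A/\lambda},\qquad\psi_a(A):=-\log v_a(A).
\]
Then $v_0(A)=1$, and $v_a(A)=v_{a-1}(A)$ if $k_a\notin A$. If $k_a\in A$, then
\begin{equation}\label{eq:vrec}
v_a(A)=e^{-h_a/\lambda}\big[(1-Kp_a)\,v_{a-1}(A)+Kp_a\,v_{a-1}(A\cup B_a)\big].
\end{equation}
By Claim \ref{c:explore} (I), we have $\max\{W_a^A,W_a^B\}\le W_a^{A\cup B}\le W_a^A+W_a^B$, and these variables are increasing functions of the set of active steps. Harris' inequality \cite{Harris} states that two decreasing functions of independent Bernoulli variables have non-negative covariance. It follows that
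\begin{equation}\label{eq:harris}
v_a(A)\,v_a(B)\le v_a(A\cup B)\le\min\{v_a(A),v_a(B)\}.
\end{equation}

Call step $a$ \emph{heavy} if $v_{a-1}(B_a)<1/K$, and \emph{light} otherwise. This classification is deterministic. The \emph{pruned system} is obtained by replacing the base of every heavy step by $\emptyset$. It has the same $\omega_a$, $L$ and $h_a$ as the original system. Let $\phi_a^\circ$ be the analogue of $\phi_a$ for the pruned system. The functions $v_a$ and $\psi_a$ always refer to the original system.

\begin{lemma}[The pruned system]\label{l:pruned}
For all $a$ and $A$ we have $\phi_a^\circ(A)\le2\kappa\lambda\,\psi_a(A)$.
\end{lemma}

\begin{proof}
We use induction on $a$. Both sides vanish for $a=0$, and neither changes at step $a$ if $k_a\notin A$. Let $k_a\in A$, and put $\Delta:=\psi_{a-1}(A\cup B_a)-\psi_{a-1}(A)\ge0$. From \eqref{eq:vrec} and $-\log(1-u)\ge u$ we obtain
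\begin{equation}\label{eq:psirec}
\psi_a(A)\ge\psi_{a-1}(A)+Kp_a(1-e^{-\Delta})+h_a/\lambda.
\end{equation}

If $a$ is heavy, Lemma \ref{l:step} for the pruned system reads $\phi_a^\circ(A)\le\phi_{a-1}^\circ(A)+2\kappa h_a$. The claim then follows from \eqref{eq:psirec} and the induction hypothesis.

If $a$ is light, then $\Delta\le\psi_{a-1}(B_a)\le\log K$ by \eqref{eq:harris}. Hence we have $1-e^{-\Delta}\ge\Delta e^{-\Delta/2}\ge\Delta/\sqrt K$, and \eqref{eq:psirec} gives
\[
\psi_a(A)\ge(1-\sqrt Kp_a)\,\psi_{a-1}(A)+\sqrt Kp_a\,\psi_{a-1}(A\cup B_a)+h_a/\lambda.
\]
The coefficients are non-negative and agree with those of Lemma \ref{l:step}. That lemma for the pruned system and the induction hypothesis finish the proof.
\end{proof}

\begin{lemma}[Heavy steps are rarely met]\label{l:heavy}
Let $\chi_a(A)$ be the probability that the original (not accelerated) exploration from $A$ at step $a$ reads a heavy step whose value is active. Then $\chi_a(A)\le\kappa(1-v_a(A))$.
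\end{lemma}

\begin{proof}
We again use induction on $a$, and only the case $k_a\in A$ needs an argument. If $\omega_a$ is inactive, the conditional probability of the event is $\chi_{a-1}(A)\le\kappa(1-v_{a-1}(A))$.

If $\omega_a$ is active, the conditional probability is at most $\kappa(1-v_{a-1}(A\cup B_a))$. For a light step this is the induction hypothesis. For a heavy step it holds because, by \eqref{eq:harris}, this bound is at least $\kappa(1-1/K)=1$. Therefore
\[
\chi_a(A)\le\kappa\big[1-(1-p_a)v_{a-1}(A)-p_av_{a-1}(A\cup B_a)\big]\le\kappa(1-v_a(A)).
\]
The last inequality follows from \eqref{eq:vrec}, since $K>1$ and $v_{a-1}(A\cup B_a)\le v_{a-1}(A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Let $\ell:=\E(L\mid\cF_n^A)$. Since $\E\ell=1$, $\ell>0$ and $0\le f\le1$,
\begin{equation}\label{eq:tv}
|\E(Lf)-\E f|=|\E((\ell-1)f)|\le\E(1-\ell)_+=\int_0^1\pr(\ell\le1-x)\,\dd x.
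\end{equation}
Fix $x\in(0,1)$ and prune the system with $\lambda=x^2/24$. Let $\ell^\circ$ be the analogue of $\ell$ for the pruned system. If the original exploration reads no active heavy step, then the pruned exploration reads exactly the same steps. In that case $\ell=\ell^\circ$ by Claim \ref{c:explore} (II). Moreover, $\ell^\circ\le1-x$ implies
\[
\Phi(\ell^\circ)=\frac{(1-\ell^\circ)^2}{\sqrt2\,(\sqrt{1+\ell^\circ}+\sqrt2)^2}\ge\frac{x^2}{8\sqrt2}\ge\frac{x^2}{12}.
\]
Write $u:=1-v_n(A)$. Markov's inequality and Lemmas \ref{l:pruned} and \ref{l:heavy} give
\[
\pr(\ell\le1-x)\le\chi_n(A)+\frac{12}{x^2}\,\phi_n^\circ(A)\le\kappa\big(u-\log(1-u)\big).
\]
If $u\le\frac12$, then $-\log(1-u)\le1.4\,u$, so $\pr(\ell\le1-x)\le2.4\,\kappa u$. If $u>\frac12$, the same bound is trivial.

Every step read by the accelerated exploration has its target in $\widehat H_A$, so $W_n^A\le h(\widehat H_A)$. We have shown that, for every $x\in(0,1)$,
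\[
\pr(\ell\le1-x)\le2.4\,\kappa\;\E\big(1-e^{-24h(\widehat H_A)/x^2}\big).
\]
Insert this into \eqref{eq:tv} and use $\int_0^\infty(1-e^{-c/x^2})\,\dd x=\sqrt{\pi c}$. The proposition follows, because $2.4\sqrt{24\pi}<21$.
\end{proof}

\subsection{Proofs of the results stated in Section \ref{s:conc}}\label{s:proof_conc}

\begin{proof}[Proof of Theorem \ref{t:main}]
We work in the finite system of Section \ref{s:discretization}. Put
\[
F:=\frac1{|\cM|}\sum_{i\in\cM}f_i(\sigma_i^J),\qquad
b_J:=21\kappa\max_\nu\frac1{|\cM|}\sum_{i\in\cM}\E\sqrt{\nu(\widehat H_{\{i\}})}.
\]
Let $L:=e^{\beta F}/\E e^{\beta F}$ and $\mathcal E:=\E(L\log L)$. We apply Proposition \ref{p:key} to $f_i(\sigma_i^J)$ with $A=\{i\}$, and average over $i\in\cM$. The measure $h$ is the same for all $i$, and its mass is at most $\mathcal E$ by \eqref{eq:entropy}. Hence $|\E(LF)-\E F|\le b_J\sqrt{\mathcal E}$. Since $\mathcal E=\beta\,\E(LF)-\log\E e^{\beta F}$, we obtain
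\[
\log\E\, e^{\beta(F-\E F)}=\beta\big(\E(LF)-\E F\big)-\mathcal E\le|\beta|b_J\sqrt{\mathcal E}-\mathcal E\le\frac{\beta^2b_J^2}4.
\]

Now let $J\to\infty$. The laws in Claim \ref{c:discrete} live on finite sets, so they converge in total variation. Thus the expectations in the definition of $b_J$ converge uniformly in $\nu$, and $b_J\to b$. This proves \eqref{eq:mgf}. The variance bound follows by expanding \eqref{eq:mgf} at $\beta=0$. The tail bound follows from Markov's inequality with $\beta=\pm2x/b^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Write $\Gamma=\Gamma(t)$ and let $\nu$ attain the maximum in its definition. We build both processes from the Poisson arrows of Section \ref{s:info}, taken independent of the initial states.

(I) Let $\epsilon_k$, $k\in V$, be independent uniform signs. The states are the subsets of $V\times\{-1,1\}$, and $\sigma_k(0)=\{(k,\epsilon_k)\}$. An arrow from $B$ to $i$ replaces $\sigma_i$ by $\sigma_i\cup\bigcup_{j\in B}\sigma_j$. This process is admissible, and $\sigma_i(t)=\{(k,\epsilon_k):k\in\cH_i(t)\}$.

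Put $G_H:=\sum_{k\in H}\sqrt{\nu_k}\,\epsilon_k$. We can choose $f_i$ so that $f_i(\sigma_i(t))$ is the indicator of $\{G_{\cH_i(t)}>0\}$. For a fixed $H$ we have $\E G_H^2=\nu(H)$ and $\E G_H^4\le3\nu(H)^2$. H\"older's inequality therefore gives $\E|G_H|\ge\sqrt{\nu(H)/3}$, and so
\[
\E\big(\mathbf 1\{G_H>0\}\,G_V\big)=\tfrac12\E|G_H|\ge\tfrac14\sqrt{\nu(H)}.
\]
Since $G_V$ has mean $0$ and variance $1$, we get $\sd F(t)\ge\E(F(t)G_V)\ge\Gamma/4$.

(II) Vertex $i$ is infected at time $t$ exactly when $\cH_i(t)$ contains an initially infected vertex. For the first bound we use the initial condition from the proof of \cite[Theorem 4.11]{KR}. Let $k$ attain the maximum in $\rho(t)$, infect $k$ with probability $\frac12$, and leave the other vertices susceptible. The conditional mean of $\bar\xi_I^{\cM}(t)$ given $\sigma_k(0)$ is $0$ or $\rho(t)$, with equal probabilities. Hence the standard deviation is at least $\rho(t)/2$.

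For the second bound, let $\lambda>0$ and let $X_k$ be independent Poisson variables with means $\lambda\nu_k$. Infect $k$ initially if $X_k\ge1$, and let $s(\lambda)$ be the resulting standard deviation of $\bar\xi_I^{\cM}(t)$. With $X(H):=\sum_{k\in H}X_k$, we have $\Var X(V)=\lambda$ and
\[
\cov\big(\mathbf 1\{X(H)\ge1\},X(V)\big)=\lambda\nu(H)e^{-\lambda\nu(H)}.
\]
Put $W:=\nu(\cH_\iota(t))\in[0,1]$. By Cauchy--Schwarz, $s(\lambda)\ge\E(\sqrt\lambda\,We^{-\lambda W})$. Now
\[
\int_0^\infty\sqrt\lambda\,We^{-\lambda W}\,\frac{\dd\lambda}\lambda=\sqrt{\pi W}.
\]
The range $\lambda<1/16$ contributes at most $W/2\le\sqrt W/2$, and the range $\lambda>16/\Gamma^2$ contributes at most $\Gamma/4$. Since $\E\sqrt W=\Gamma$, it follows that
\[
\int_{1/16}^{16/\Gamma^2}s(\lambda)\,\frac{\dd\lambda}\lambda\ge\Big(\sqrt\pi-\frac34\Big)\Gamma>\Gamma.
\]
The interval of integration has $\dd\lambda/\lambda$-measure $2\log(16/\Gamma)$, so some $\lambda$ gives the required bound.
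\end{proof}

We will need the following first moment estimates, which are of the same kind as those in \cite[Section 7.1]{KR}.

\begin{lemma}[First moments]\label{l:moments}
For all $i,k\in V$ and $t\ge0$,
\[
\pr(k\in\cH_i(t))\le(e^{Rt})_{ki},\qquad\E|\cH_i(t)|\le e^{\Lambda t},\qquad q(t)\le\frac{\tilde r_{max}}\Lambda\,e^{\Lambda t}.
\]
\end{lemma}

\begin{proof}
Put $m_k(t):=\pr(k\in\cH_i(t))$. A vertex $k\notin H$ joins the set $H$ at rate $\sum_{l\in H}\tilde r_{kl}$, so $m_k'\le\sum_l\tilde r_{kl}m_l$. As $R$ has non-negative entries, iterating the integral form of this inequality gives the first bound. The second follows because the column sums of $R$ are at most $\Lambda$. For $k\ne i$ we have $m_k(0)=0$ and $m_k'(t)\le\tilde r_{max}\E|\cH_i(t)|$, which gives the third.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:Gamma}]
We omit $t$ from the notation. Taking $\nu$ to be a point mass shows that $\Gamma\ge\rho$. Now let $\nu$ attain the maximum in $\Gamma$. Jensen's inequality gives $\Gamma^2\le\E\,\nu(\cH_\iota)\le\rho$.

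For $H\subseteq V$, let $u_H$ be the vector with coordinates $\mathbf 1\{k\in H\}\sqrt{\nu_k/\nu(H)}$, and let $u_H=0$ if $\nu(H)=0$. It is supported on $H$ and has Euclidean norm at most $1$. Its inner product with the unit vector $(\sqrt{\nu_k})_k$ is $\sqrt{\nu(H)}$. Therefore
\[
\Gamma^2\le\|\E\,u_{\cH_\iota}\|_2^2=\E\langle u_{\cH_\iota},u_{\cH'_{\iota'}}\rangle\le\theta.
\]

Finally, put $x_k:=\nu_k^{1/p}$. Then $\|x\|_p=1$ and $\nu(H)\le(\sum_{k\in H}x_k)^p$. Since $p/2\le1$, Jensen's inequality and Lemma \ref{l:moments} give $\E\sqrt{\nu(\cH_i)}\le(e^{R^\intercal t}x)_i^{p/2}$. By Cauchy--Schwarz,
\[
\Gamma^2\le\frac1{|\cM|}\big\|e^{R^\intercal t}x\big\|_p^p\le\frac{e^{p\|R^\intercal\|_pt}}{|\cM|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:explicit}]
Take $T=t+1/\gamma$ in Theorem \ref{t:main}. Proposition \ref{p:Gamma} gives $b^2\le441e\,(1+\gamma t)^2e^{\gamma t}/|\cM|$, and $441e<1200$.
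\end{proof}

\subsection{Proofs of the results stated in Section \ref{s:char}}\label{s:proof_char}

\begin{proof}[Proof of Theorem \ref{t:char}]
Assume (c). For $t>0$, Theorem \ref{t:main} with $T=2t$ and Proposition \ref{p:Gamma} give $\Var F_n(t)\le882\,\rho_n(2t)\to0$. For $t=0$, independence gives $\Var F_n(0)\le1/|\cM(n)|=\rho_n(0)\to0$. So (c) implies (b), and (b) clearly implies (a).

Assume (a). Divide all rates of the additive SI process by $2^M-1$. A base $B$ has $2^{|B|}-1$ infectious configurations, so the left side of \eqref{eq:KR} is now at most $\bar r_{Bi}$. To obtain equality, add a third state that is never visited, and assign the missing rate to a transition out of that state. Theorem \ref{t:lower} (II) provides initial states for which $\Var\bar\xi_I^{\cM(n)}((2^M-1)t)\ge\rho_n(t)^2/4$. Thus $\rho_n(t)\to0$ for all $t>0$, and by monotonicity also for $t=0$.
\end{proof}

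\begin{proof}[Proof of Theorem \ref{t:conj}]
(I) Let $V(n)=U\sqcup U'$ with $|U|=n^3$ and $|U'|=n^4$. Put $\bar r_{\{k\}i}=1/n$ for $k\in U$ and $i\in U'$, and let all other rates vanish. For $i\in U$ we have $\cH_i(t)=\{i\}$. For $i\in U'$, the set $\cH_i(t)$ consists of $i$ and a random subset of $U$, which contains each vertex independently with probability $\alpha_n:=1-e^{-t/n}$. Hence
\[
\rho_n(t)\le\frac1{|V(n)|}+\frac tn\to0,
\]
so (a) holds by Theorem \ref{t:char}. On the other hand, $n^3\alpha_n^2\to\infty$ for $t>0$, and therefore
\[
\theta_n(t)\ge\Big(\frac n{n+1}\Big)^2\Big(1-(1-\alpha_n^2)^{n^3}\Big)\to1.
\]

In (II) and (III) it suffices to prove the stated inequalities. Together with $\rho^2\le\theta$, they show that \eqref{eq:conj} is equivalent to (c).

(II) Write $\bar r_{Bi}=w_{B\cup\{i\}}$. When the information set equals $H$, it absorbs the hyperedge $E$ at rate $|E\cap H|\,w_E$. If $E$ meets $H$ but is not contained in it, this rate lies between $w_E$ and $Mw_E$. Let $\cD_A(t)$ be the chain started from $A$ that absorbs each hyperedge $E$ meeting it at rate $w_E$. Coupling the jumps that absorb the same hyperedge gives the stochastic inclusions
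\[
\cD_i(t)\preceq\cH_i(t)\preceq\cD_i(Mt).
\]
The chain $\cD$ can be built from one Poisson clock for each hyperedge. Reversing time in this construction shows that $\pr(\cD_j(t)\cap A\ne\emptyset)=\pr(j\in\cD_A(t))$. Let primes denote independent copies. By this identity and the Markov property,
\begin{align*}
\pr(\cH_i(t)\cap\cH_j'(t)\ne\emptyset)&\le\pr(\cD_i(Mt)\cap\cD_j'(Mt)\ne\emptyset)\\
&=\pr(j\in\cD_i(2Mt))\le\pr(j\in\cH_i(2Mt)).
\end{align*}
For each $j$, the average of the right side over $i\in\cM$ is at most $\rho(2Mt)$.

(III) By the union bound and Lemma \ref{l:moments},
\[
\theta(t)\le\sum_k\pr(k\in\cH_\iota(t))^2\le\rho(t)\,\E|\cH_\iota(t)|\le\rho(t)\,e^{\Lambda t}.\qedhere
\]
\end{proof}

\subsection{Proofs of the results stated in Section \ref{s:mf}}\label{s:proof_mf}

Let $f$ be a function of the variables of a finite system, and let $U\subseteq V$. Define
\[
\partial_af:=\E(f\mid\omega_1,\dots,\omega_a)-\E(f\mid\omega_1,\dots,\omega_{a-1}),\qquad f^U:=\sum_{a:\,k_a\in U}\partial_af.
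\]
We write $\|\cdot\|$ for the $L^2$ norm of a random variable.

\begin{lemma}[Variance created by a set of vertices]\label{l:parts}
If $f$ is $\cF_n^A$-measurable and takes values in $[0,1]$, then
\[
\|f^U\|\le\min\Big\{\frac12,\ 11\kappa\,\pr(\widehat H_A\cap U\ne\emptyset),\ 11\kappa\max_{k\in U}\sqrt{\pr(k\in\widehat H_A)}\Big\},
\]
where an empty maximum is $0$.
\end{lemma}

\begin{proof}
Martingale differences are orthogonal, so $\|f^U\|^2\le\Var f\le\frac14$. Put $w(H):=\sum_{a:\,k_a\in H\cap U}\|\partial_af\|^2$. This is a measure supported on $U$, with total mass $\|f^U\|^2$.

Apply Proposition \ref{p:key} to $L=1+\varepsilon f^U$, which is positive for small $\varepsilon>0$. We have $\E(Lf)-\E f=\varepsilon\|f^U\|^2$. Since the probability space is finite, $h(H)/\varepsilon^2\to w(H)/4$ as $\varepsilon\to0$, for every $H$. Hence
\[
\|f^U\|^2\le11\kappa\,\E\sqrt{w(\widehat H_A)}.
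\]
The second bound follows from $w(\widehat H_A)\le\|f^U\|^2\,\mathbf 1\{\widehat H_A\cap U\ne\emptyset\}$. The third follows from Jensen's inequality and $\E\,w(\widehat H_A)\le\|f^U\|^2\max_{k\in U}\pr(k\in\widehat H_A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cov}]
We work in the finite system of Section \ref{s:discretization}, and write $f$ and $g$ for $f(\sigma_i^J)$ and $g(\sigma_B^J)$. Put $\hat q:=\max_{k\ne l}\pr(k\in\widehat H_{\{l\}})$ and $U:=V\setminus(B\cup\{i\})$. By orthogonality,
\[
|\cov(f,g)|\le\|f^{\{i\}}\|\,\|g^{\{i\}}\|+\|f^B\|\,\|g^B\|+\|f^U\|\,\|g^U\|.
\]
By Claim \ref{c:explore} (I), $\pr(k\in\widehat H_B)\le|B|\hat q$ for $k\notin B$. Also $\pr(\widehat H_{\{i\}}\cap B\neq\emptyset)\le|B|\hat q$. Lemma \ref{l:parts} now gives
\begin{gather*}
\|f^{\{i\}}\|,\ \|g^B\|\le\tfrac12,\qquad\|g^{\{i\}}\|,\ \|f^B\|\le11\kappa|B|\hat q,\\
\|f^U\|\le11\kappa\sqrt{\hat q},\qquad\|g^U\|\le11\kappa\sqrt{|B|\hat q}.
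\end{gather*}
Thus $|\cov(f,g)|\le(11\kappa|B|+121\kappa^2\sqrt{|B|})\,\hat q\le132\kappa^2|B|\hat q$. Let $J\to\infty$ and use Claim \ref{c:discrete}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nimfa}]
Take $T=t+1/\Lambda$ in Theorem \ref{t:cov}. By Lemma \ref{l:moments} and $132e<360$, the covariance there is at most $|B|\,c(t)$ in absolute value, where
\[
c(t):=360\,(1+\Lambda t)^2e^{\Lambda t}\,\tilde r_{max}/\Lambda.
\]
Splitting off one factor at a time, we obtain for $1\le|B|\le M$ and $i\notin B$ that
\begin{equation}\label{eq:factor}
\Big|\E\Big(\xi_{i,s'}\prod_{j\in B}\xi_{j,\tilde s_j}\Big)-y_{i,s'}\prod_{j\in B}y_{j,\tilde s_j}\Big|\le\sum_{m=1}^{|B|}m\,c(t)\le|B|\,\frac{M+1}2\,c(t).
\end{equation}

Put $\varepsilon(t):=\max_i\frac12\|y_i(t)-z_i(t)\|_1$. This bounds each $|y_{i,s}(t)-z_{i,s}(t)|$, since $y_i$ and $z_i$ are probability vectors. Let $Q_i(t)$ be the Markov generator on $\cS$ whose rate from $s'$ to $s$ is
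\[
\sum_{B}\sum_{\tilde s}r_{Bi}(\tilde s,s',s)\prod_{j\in B}z_{j,\tilde s_j}(t).
\]
Equations \eqref{eq:y} and \eqref{eq:z} become $y_i'=y_iQ_i+\eta_i$ and $z_i'=z_iQ_i$, where
\[
\eta_i=\sum_{B\ne\emptyset}\sum_{\tilde s,\;s'\ne s}r_{Bi}(\tilde s,s',s)\Big[\E\Big(\xi_{i,s'}\prod_{j\in B}\xi_{j,\tilde s_j}\Big)-y_{i,s'}\prod_{j\in B}z_{j,\tilde s_j}\Big](e_s-e_{s'}).
\]
We have $|\prod_{j\in B}y_{j,\tilde s_j}-\prod_{j\in B}z_{j,\tilde s_j}|\le|B|\,\varepsilon(t)$ and $\sum_B|B|\,\bar r_{Bi}\le\Lambda$. Together with \eqref{eq:KR} and \eqref{eq:factor}, this gives
\[
\tfrac12\|\eta_i(t)\|_1\le\Lambda\Big(\varepsilon(t)+\frac{M+1}2\,c(t)\Big).
\]
The transition matrices generated by $Q_i$ are stochastic, so they do not increase the $\ell^1$ norm of a row vector. Variation of constants therefore yields
\[
\varepsilon(t)\le\Lambda\int_0^t\Big(\varepsilon(\tau)+\frac{M+1}2\,c(\tau)\Big)\dd\tau.
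\]
By Gr\"onwall's inequality,
\[
\varepsilon(t)\le\frac{M+1}2\int_0^t\Lambda e^{\Lambda(t-\tau)}c(\tau)\,\dd\tau\le180\,(M+1)\,t\,(1+\Lambda t)^2e^{\Lambda t}\,\tilde r_{max}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
M.~Aizenman and D.~J. Barsky.
Sharpness of the phase transition in percolation models.
{\em Communications in Mathematical Physics}, 108:489--526, 1987.

\bibitem{AG}
S.~Allmeier and N.~Gast.
Mean field and refined mean field approximations for heterogeneous systems: It works!
{\em Proc. ACM Meas. Anal. Comput. Syst.}, 6(1), 2022.

\bibitem{BSW}
I.~Benjamini, O.~Schramm, and D.~B. Wilson.
Balanced Boolean functions that can be evaluated so that every input bit is unlikely to be read.
In {\em Proceedings of the 37th ACM Symposium on Theory of Computing}, 2005.

\bibitem{BG}
S.~G. Bobkov and F.~G\"otze.
Exponential integrability and transportation cost related to logarithmic Sobolev inequalities.
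{\em Journal of Functional Analysis}, 163:1--28, 1999.

\bibitem{CCR}
J.-R. Chazottes, P.~Collet, and F.~Redig.
Coupling, concentration inequalities and stochastic dynamics.
arXiv:0708.2152.

\bibitem{DK}
P.~Dionigi and D.~Keliger.
The effects of initial conditions on the accuracy of mean-field approximations of Markov processes on large random graphs.
arXiv:2506.12872.

\bibitem{GP}
P.~Galicza and G.~Pete.
Sparse reconstruction in spin systems I: iid spins.
arXiv:2010.10483.

\bibitem{GLSS}
D.~Gavinsky, S.~Lovett, M.~Saks, and S.~Srinivasan.
A tail bound for read-$k$ families of functions.
{\em Random Structures \& Algorithms}, 47:99--108, 2015.

\bibitem{Harris}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
{\em Proceedings of the Cambridge Philosophical Society}, 56:13--20, 1960.

\bibitem{KH}
D.~Keliger and I.~Horv\'ath.
Accuracy criterion for mean field approximations of Markov processes on hypergraphs.
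{\em Physica A}, 609:128370, 2023.

\bibitem{KR}
D.~Keliger and B.~R\'ath.
Concentration and mean field approximation results for Markov processes on large networks.
arXiv:2408.16908.

\bibitem{Kurtz}
T.~G. Kurtz.
Solutions of ordinary differential equations as limits of pure jump Markov processes.
{\em Journal of Applied Probability}, 7:49--58, 1970.

\bibitem{LYZ}
D.~Lacker, L.~C. Yeung, and F.~Zhou.
Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation.
arXiv:2409.08882.

\bibitem{RV}
F.~Redig and F.~V\"ollering.
Concentration of additive functionals for Markov processes and applications to interacting particle systems.
arXiv:1003.0006.

\bibitem{SS}
O.~Schramm and J.~E. Steif.
Quantitative noise sensitivity and exceptional times for percolation.
{\em Annals of Mathematics}, 171:619--672, 2010.

\bibitem{SK}
A.~Sridhar and S.~Kar.
Mean-field approximations for stochastic population processes with heterogeneous interactions.
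{\em SIAM Journal on Control and Optimization}, 61(6):3442--3466, 2023.

\bibitem{Van}
H.~Vanneuville.
Exponential decay of the volume for Bernoulli percolation: a proof via stochastic comparison.
arXiv:2304.12110.

\end{thebibliography}

\end{document}
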